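\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A causal Alexandrov theorem in static spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed achronal codimension-two submanifold of the Minkowski spacetime with constant normalized null curvature is a cross-section of a light cone. The analogous result holds in the Schwarzschild spacetime and in the other static spacetimes studied by Wang, Wang and Zhang. We assume neither null smoothness nor a sign condition on the mean curvature vector. We also show that, in every spacetime dimension at least five, achronality cannot be weakened to embeddedness, even for untrapped spheres.
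\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's theorem \cite{A}, a closed embedded hypersurface of Euclidean space with constant mean curvature (CMC) is a round sphere. Montiel and Ros \cite{MR} gave a proof based on the Heintze--Karcher inequality \cite{HK}, and Brendle \cite{Br} extended it to a class of warped products containing the Schwarzschild manifold. The immersed examples of Hsiang \cite{Hs} and Wente \cite{We} show that embeddedness cannot be dropped. Wang, Wang and Zhang \cite{WWZ} found a Lorentzian version of the CMC condition. This paper is about the hypothesis that should replace embeddedness in their setting.

Throughout, $\Sigma^n$, $n\geq 2$, is a closed connected spacelike submanifold of codimension two, smoothly immersed in a spacetime $(\E^{n+1,1},\la\,,\ra)$ with Levi-Civita connection $\tn$. We write $\II$ for its second fundamental form and $\cH=\tr\II$ for its mean curvature vector. It is {\em untrapped} if $\cH$ is spacelike everywhere. A null normal field $\cL$ determines the null second fundamental form
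$$
\chi(X,Y)=\la\tn_X\cL,Y\ra,\qquad \tr\chi=-\la\cH,\cL\ra .
$$
As in \cite{WWZ}, we say that $\Sigma$ {\em lies in a shearfree null hypersurface} if $\chi$ is proportional to the induced metric for one of the two null normal directions.

\begin{definition}
The submanifold $\Sigma$ is {\em torsion-free} with respect to a future null normal field $\cL$ if $\tn_X\cL$ is tangent to $\Sigma$ for all $X\in T\Sigma$. If moreover $\la\cH,\cL\ra$ is constant, $\Sigma$ has {\em constant normalized null curvature} (CNNC).
\end{definition}

We work in the static spacetimes of \cite{WWZ}. These are the products $\E=\R\times M$ with metric
\begin{equation}\label{metric}
-F(r)\,dt^2+\frac{dr^2}{F(r)}+r^2g_N ,
\end{equation}
where $(N^n,g_N)$ is closed and connected, $F$ is smooth and positive on an interval $(r_0,r_1)$, and one of the following holds:
\begin{itemize}
\item[(C)] $r_0=0$, $N$ is the unit sphere, $M$ is the ball of radius $r_1\leq\infty$ in $\R^{n+1}$, and $F$ is smooth on $M$ with $F(0)=1$;
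\item[(H)] $r_0>0$, $M=(r_0,r_1)\times N$, and $F$ is $C^1$ up to $r_0$ with $F(r_0)=0$.
\end{itemize}
We call $\E$ {\em admissible} if, in addition, $\widetilde{Ric}(V,V)\geq0$ for all null vectors $V$. Examples are the Minkowski and anti-de Sitter spacetimes, the static patch of the de Sitter spacetime, and the static exterior regions of the Schwarzschild, Kottler and Reissner--Nordstr\"om black holes, extremal ones included. We let $r_*$ be a primitive of $1/F$. The level sets of $t\pm r_*$ are the {\em null hypersurfaces of symmetry}.

Two Alexandrov theorems are known in this setting.

\begin{theorem}[\cite{WWZ}, \cite{HMR}]\label{known}
Suppose that $\Sigma$ has CNNC with respect to $\cL$. Then it lies in a shearfree null hypersurface in each of the following cases.
\begin{itemize}
\item[(a)] $\E$ is admissible, $\Sigma$ is future incoming null embedded, $\cL$ is incoming and $\la\cH,\cL\ra>0$.
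\item[(b)] $\E$ is the Minkowski spacetime, and $\Sigma$ is untrapped and bounds a compact spacelike hypersurface.
\end{itemize}
\end{theorem}

Null embeddedness means that $\Sigma$ can be pushed along its incoming light rays, without meeting a focal point, onto an embedded hypersurface of a slice $\{t=T\}$. Part (a) is due to Wang, Wang and Zhang. Kwong and Wang \cite{KW} replaced CNNC in it by an integral inequality, still under null embeddedness, and Chen and Wang \cite{CW} proved an infinitesimal version near the null hypersurfaces of symmetry. Part (b) is the theorem of Hijazi, Montiel and Raulot \cite{HMR}. Their statement does not mention the spanning hypersurface, but their proof uses it. That proof is spinorial and relies on the parallel spinors of the Minkowski spacetime.

We replace both sets of hypotheses by a single causal one. Write the immersion of $\Sigma$ as $(\tau,\psi):\Sigma\to\R\times M$. The metric \eqref{metric} equals $F(-dt^2+\hat g)$, where $\hat g=F^{-2}dr^2+F^{-1}r^2g_N$ is the optical metric.

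\begin{definition}\label{fill}
The submanifold $\Sigma$ is {\em fillable} if $\psi$ extends to an immersion $\psi:\Omega^{n+1}\to M$ of a connected manifold with $\partial\Omega=\Sigma$ such that:
\begin{itemize}
\item[(i)] $\Omega$ is compact in case (C), and the sets $\{r\circ\psi\geq\rho\}$, $\rho>r_0$, are compact in case (H);
\item[(ii)] $|\tau(z)-\tau(z')|\leq d(z,z')$ for all $z,z'\in\Sigma$, where $d$ is the length distance of $(\Omega,\psi^*\hat g)$.
\end{itemize}
\end{definition}

In other words, $\Sigma$ spans an immersed Lipschitz hypersurface which is nowhere timelike and which is compact or ends at the horizon. {\em Every embedded achronal $\Sigma$ is fillable}, and so are the submanifolds in both parts of Theorem \ref{known} (Lemma \ref{classes}). Our main result is the following.

\begin{theorem}\label{static}
Let $\Sigma$ be a fillable submanifold of an admissible spacetime, with CNNC with respect to $\cL$. Then $\chi$ is a nonzero constant multiple of the induced metric, so that $\Sigma$ lies in a shearfree null hypersurface. If moreover $rF''\neq F'$ for almost every $r$, then $\Sigma$ lies in a null hypersurface of symmetry.
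\end{theorem}

The last condition holds for the black holes listed above. In the flat case we can treat all the higher order mean curvatures. This removes the null embeddedness and positivity assumptions from the Minkowski case of \cite[Theorem E]{WWZ}.

\begin{theorem}\label{flat}
Let $\Sigma$ be a fillable submanifold of $\R^{n+1,1}$, torsion-free with respect to $\cL$. If the $k$-th elementary symmetric function of the eigenvalues of $\chi$ is constant for some $1\leq k\leq n$, then $\Sigma$ is a cross-section of a light cone.
\end{theorem}

Conversely, a cross-section of a light cone of $\R^{n+1,1}$, or of a null hypersurface of symmetry, is achronal and has CNNC (see \cite[Lemma 2.3]{CW}). Thus, in the Minkowski and Schwarzschild spacetimes, these cross-sections are exactly the fillable CNNC submanifolds. In general they are not untrapped.

One would like to dispense with the causal hypothesis and assume only embeddedness, as Alexandrov did. This is not possible.

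\begin{theorem}\label{counter}
For every $n\geq3$ there is a smooth spacelike embedding of $S^n$ in $\R^{n+1,1}$ which has CNNC and lies in no shearfree null hypersurface. It can be chosen untrapped.
\end{theorem}

In particular, the spanning hypersurface cannot be omitted from Theorem \ref{known}(b).

Theorems \ref{static} and \ref{flat} follow from the Minkowski formulae of \cite{WWZ} and a Heintze--Karcher inequality for fillable submanifolds (Theorem \ref{HKthm}). For null embedded submanifolds this inequality is \cite[Theorem 3.12]{WWZ}. It is proved there by applying the Raychaudhuri equation up to a slice and then Brendle's inequality in the slice. We instead follow each light ray up to its own cut point, which is the null analogue of the arguments of \cite{MR} and \cite{Br}. For submanifolds of a slice, the equality case was analysed in \cite{BFP}. Theorem \ref{counter} uses the $O(p)\times O(q)$ symmetry of \cite{Hs,HTY}, under which the CNNC condition turns out to be a linear differential equation.

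\begin{remark}
For $n=2$, every immersed CNNC sphere in $\R^{3,1}$ lies in a light cone. Indeed, $\chi$ is a Codazzi tensor with constant trace, so Hopf's holomorphic differential argument applies. The restriction $n\geq3$ in Theorem \ref{counter} is therefore necessary for spheres. We have not been able to decide whether $\R^{3,1}$ contains an embedded CNNC surface of positive genus. By Theorem \ref{flat}, such a surface cannot be achronal.
\end{remark}

\section{Preliminaries on static spacetimes}

\subsection{The conformal Killing--Yano form and the light rays}

Put $\xi=\partial_t$, $R=r\partial_r$ and $Q=r\,dr\wedge dt=\xi^\flat\wedge R^\flat$. Then
\begin{equation}\label{CKY}
\tn_WQ=\xi^\flat\wedge W^\flat\qquad\text{for all }W\in T\E .
\end{equation}
For $W$ tangent to $N$, this follows from $\tn_W\xi=0$ and $\tn_WR=W$. For $W$ in the $(t,r)$-plane, it holds because $dr\wedge dt$ is parallel along $W$. We equip $M$ with the measure $dm=r^n\,dr\,dN$, which is the contraction of the spacetime volume with $\xi$. The divergence of $R$ with respect to $m$ is $n+1$.

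Up to parametrization, the future null geodesics are the curves $(t_0+s,\zeta(s))$, where $\zeta$ is a unit speed geodesic of $\hat g$. Let $\gamma$ be an affinely parametrized null geodesic with $\la\xi,\dot\gamma\ra=-1$, and let $\dot\gamma^N$ be the component of $\dot\gamma$ along $N$. The angular momentum $\ell=r^2|\dot\gamma^N|_{g_N}$ is constant and
\begin{equation}\label{rdot}
\dot r^2=1-\ell^2F/r^2 .
\end{equation}
If $\ell\neq0$, then $\gamma$ lies in the totally geodesic three-manifold over a geodesic of $N$. Its sectional curvatures are $-F''/2$ on the $(t,r)$-plane and $-F'/2r$ on the planes containing the direction of $N$. Hence a unit vector $e\perp\dot\gamma$ tangent to this three-manifold satisfies
\begin{equation}\label{tidal}
\la\widetilde R(e,\dot\gamma)\dot\gamma,e\ra=\frac{\ell^2}{2r^3}\,(rF''-F').
\end{equation}

\subsection{Fillings}

\begin{lemma}\label{classes}
The submanifold $\Sigma$ is fillable if it is embedded and achronal, if it is the boundary of a compact connected immersed spacelike hypersurface, or if it is incoming null embedded.
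\end{lemma}

\begin{proof}
We first observe that a closed connected embedded hypersurface $S\subset M$ separates $M$. Indeed, every loop is homotopic to a loop disjoint from $S$, so no loop crosses $S$ exactly once. We call {\em inner region} of $S$ the closure of the component of $M\setminus S$ on which $r$ stays away from $r_1$. It satisfies condition (i) of Definition \ref{fill}.

If $\Sigma$ is embedded and achronal, then $|\tau(z)-\tau(z')|$ is at most the $\hat g$-distance from $\psi(z)$ to $\psi(z')$ in $M$. Therefore $\psi$ is an embedding, and the inner region of $\psi(\Sigma)$ is a filling.

A spacelike or null hypersurface is transverse to $\xi$. It therefore projects to $M$ by an immersion, and $|dt|_{\hat g}\leq1$ on it. This settles the second case. In the third case, let $S$ be the hypersurface of the slice reached by the incoming rays. We glue the null hypersurface swept out between $\Sigma$ and $S$ to the inner region of $S$.
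\end{proof}

From now on $\Sigma$ is fillable, and we pull all the structures back to $\R\times\Omega$. In case (H), the map $\psi$ is a proper local diffeomorphism over the region $\{r<\min_\Sigma r\}$. It is thus a covering there, of finite and possibly zero degree. Let $\fa$ be this degree times the volume of $N$, and put $\fa=0$ in case (C). Then $\Omega$ is compact exactly when $\fa=0$. In case (H), $r_*$ is $1$-Lipschitz and tends to $-\infty$ at $r_0$. So in all cases the closed bounded subsets of $(\Omega,d)$ are compact, and any two points are joined by a shortest path.

The projection to $\Omega$ of a null normal $\cL$ is transverse to $\Sigma$. Otherwise $\cL=X+c\,\xi$ with $X\in T\Sigma$, and $0=\la\cL,\cL\ra=c\la\xi,\cL\ra$ gives $c=0$, which is absurd. The normal part of $\xi$ is a positive combination of the two future null normals, so these project to opposite sides of $\Sigma$. We call {\em inner} the one which points into $\Omega$.

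\subsection{The Minkowski formula}

Let $\cL$ be an inner future null normal field, and let $\uL$ be the null normal with $\la\cL,\uL\ra=-2$. We set
$$
\la AX,Y\ra=-\chi(X,Y),\qquad h=\frac{\tr A}{n},\qquad E=-\la\xi,\cL\ra>0,\qquad \sigma=\frac12\,Q(\uL,\cL).
$$
For a Euclidean sphere of radius $r$ and $\cL=\partial_t-\partial_r$, one has $h=1/r$, $E=1$ and $\sigma=r$. The next lemma is essentially contained in \cite{WWZ}.

\begin{lemma}
We have
\begin{equation}\label{volume}
\int_\Sigma\sigma\,d\Sigma=(n+1)\,m(\Omega)+\fa\,r_0^{n+1}>0 .
\end{equation}
If $\Sigma$ is torsion-free with respect to $\cL$, the one-form $\vartheta=Q(\cdot,\cL)$ on $\Sigma$ satisfies
\begin{equation}\label{nablabeta}
(\nabla_X\vartheta)(Y)=E\la X,Y\ra-\sigma\la AX,Y\ra-Q(Y,AX),
\end{equation}
and consequently
\begin{equation}\label{mink}
\int_\Sigma E\,d\Sigma=\int_\Sigma h\sigma\,d\Sigma .
\end{equation}
\end{lemma}

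\begin{proof}
Write $\cL=T-\nu$ and $\uL=T+\nu$, with $(T,\nu)$ an orthonormal normal frame, and complete it with a frame $(e_i)$ of $T\Sigma$. The density of the outward flux of $R$ through $\Sigma$, with respect to $m$, is
$$
\vol(\xi,R,e_1,\dots,e_n)=\la\xi,\nu\ra\la R,T\ra-\la\xi,T\ra\la R,\nu\ra=Q(\nu,T)=\sigma .
$$
In case (H), the flux through a level $\{r=\rho\}$ close to the horizon is $\fa\rho^{n+1}$. The divergence theorem gives \eqref{volume}. Next,
$$
(\nabla_X\vartheta)(Y)=(\tn_XQ)(Y,\cL)+Q(\II(X,Y),\cL)+Q(Y,\tn_X\cL).
$$
We obtain \eqref{nablabeta} from \eqref{CKY}, from $\tn_X\cL=-AX$, and from the fact that $\II(X,Y)=-\frac12\la AX,Y\ra\uL$ modulo $\cL$. The last term of \eqref{nablabeta} is trace-free because $A$ is symmetric. Integrating the trace gives \eqref{mink}.
\end{proof}

\section{Fillable submanifolds and a Heintze--Karcher inequality}

In this section $\E$ is admissible, $\Sigma$ is fillable, and the inner future null normal $\cL$ is normalized by $E=1$. We do not assume that $\Sigma$ is torsion-free.

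\subsection{The null cut locus}

For $z\in\Sigma$, let $\gamma_z(s)=(t(z,s),\Phi(z,s))\in\R\times\Omega$ be the null geodesic with $\dot\gamma_z(0)=\cL(z)$. We consider it on the open set $W$ of pairs $(z,s)$, $s>0$, such that $\Phi(z,(0,s])$ lies in the interior of $\Omega$. Let $J(z,s)$ be the Jacobian of the map $z\mapsto\gamma_z(s)$ for the induced metrics, so that $J(z,0)=1$.

The time at which light from $\Sigma$ first reaches $x\in\Omega$ is
$$
u(x)=\min_{z\in\Sigma}\big(\tau(z)+d(z,x)\big).
$$
This function is $1$-Lipschitz, and $u=\tau$ on $\Sigma$ by condition (ii) of Definition \ref{fill}. Hence $t-u\circ\Phi$ vanishes at $s=0$ and is nondecreasing in $s$. Let $Z\subset W$ be its zero set, and put
$$
c(z)=\sup\{s:(z,s)\in Z\},\qquad U=\{(z,s):0<s<c(z)\},
$$
with $\sup\emptyset=0$. The function $c$ is Borel, since $Z$ is closed in $W$ and its fibres are intervals starting at $0$.

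\begin{proposition}\label{cut}
We have $J>0$ on $U$. For every Borel function $f\geq0$ on $\Omega$,
\begin{equation}\label{change}
\int_\Omega f\,dm=\int_U(f\circ\Phi)\,J\,ds\,d\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: $\Phi(Z)$ is the interior of $\Omega$.} Let $x$ be an interior point. Choose $z$ realizing $u(x)$ and a unit speed shortest path $\zeta$ from $z$ to $x$. Since $u$ is $1$-Lipschitz, $u(\zeta(s))=\tau(z)+s$. As $u=\tau$ on $\Sigma$, we may replace $z$ by the last point of $\zeta$ on $\Sigma$. Then $\zeta$ is a geodesic of $\hat g$ which is interior except at $z$. Let $v=\zeta'(0)$.

Given $X\in T_z\Sigma$, take a curve $z_s$ in $\Sigma$ with initial velocity $X$. In a chart where $\Omega$ is a half-space, we see that $d(z_s,\zeta(s))=s|v-X|_{\hat g}+o(s)$. The inequality $u(\zeta(s))\leq\tau(z_s)+d(z_s,\zeta(s))$ thus gives
$$
d\tau(X)+|v-X|_{\hat g}\geq1\qquad\text{for all }X\in T_z\Sigma .
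$$
Equality holds at $X=0$. Differentiating there, we get $d\tau(X)=\hat g(v,X)$, which says that the null vector $\xi+v$ is normal to $\Sigma$. Its projection $v$ is then transverse to $\Sigma$ and must point into $\Omega$. So $(\tau(z)+s,\zeta(s))$ is a reparametrization of $\gamma_z$, and $x\in\Phi(Z)$.

{\em Step 2: $\Phi$ is injective on $U$.} Suppose that $(z,s),(z',s')\in U$ have the same image $x$. Both rays reach $x$ at time $u(x)$. If their directions at $x$ differ, follow the second ray up to $x$ and then the first one up to $x_1=\Phi(z,s+\varepsilon)$, where $s+\varepsilon<c(z)$. This broken path realizes $u(x_1)$, and rounding its corner contradicts the definition of $u$. So the directions agree. The rays then coincide backwards until they first meet $\Sigma$, and $(z,s)=(z',s')$.

{\em Step 3: $J>0$ on $U$.} Suppose that $\gamma_z$ has a focal point of $\Sigma$ before the parameter $s$. Then there are arbitrarily small variations of $\gamma_z$ which are timelike curves from $\Sigma$ to $\gamma_z(s)$ \cite[Chapter 10, Proposition 48]{O}. They remain in $\R\times\Omega$, because $\gamma_z$ leaves the boundary transversally. Hence $u(\Phi(z,s))<t(z,s)$, and $(z,s)\notin Z$.

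{\em Step 4.} The Jacobi fields $Y_i=\partial\gamma_z/\partial z^i$ are orthogonal to $\dot\gamma_z$. Therefore
$$
|\vol(\xi,\dot\gamma_z,Y_1,\dots,Y_n)|=|\la\xi,\dot\gamma_z\ra|\,|Y_1\wedge\dots\wedge Y_n|,
$$
and $\Phi^*dm=J\,ds\,d\Sigma$. The set $Z\setminus U$ lies in the graph of $c$, so it has measure zero, and so does its image under the smooth map $\Phi$. The area formula gives \eqref{change}.
\end{proof}

Assume from now on that $h>0$. Let $B$ be the null Weingarten map along $\gamma_z$, acting on $\dot\gamma_z^\perp/\dot\gamma_z$, and let $\mathring B$ be its trace-free part. With primes denoting derivatives in $s$,
\begin{equation}\label{riccati}
B(0)=-A,\qquad J'=J\tr B,\qquad B'+B^2+\widetilde R(\cdot,\dot\gamma_z)\dot\gamma_z=0 .
\end{equation}
Thus $j=J^{1/n}$ satisfies $j(0)=1$, $j'(0)=-h$ and the Raychaudhuri equation
$$
j''=-\frac jn\Big(|\mathring B|^2+\widetilde{Ric}(\dot\gamma_z,\dot\gamma_z)\Big)\leq0 .
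$$
In particular $j'<0$ on $U$, and we may define
$$
P=-\frac{j^{n+1}}{(n+1)j'}>0,\qquad D=-\frac{j^{n+1}j''}{(n+1)(j')^2}\geq0 .
$$
Direct differentiation gives
\begin{equation}\label{P}
P(z,0)=\frac1{(n+1)h},\qquad -P'=J+D,\qquad J^2=\frac{n+1}{n}\,P\cdot(-J').
\end{equation}
Both $J$ and $P$ decrease along the rays.

\subsection{An estimate at the horizon}

Suppose that $\fa>0$. Let $\ell_0$ be the largest angular momentum of the rays $\gamma_z$. For $\rho$ close to $r_0$, put
$$
w(\rho)=\inf_{r_0<r\leq\rho}\big(1-\ell_0^2F(r)/r^2\big)^{1/2},
$$
so that $w(\rho)\to1$ as $\rho\to r_0$. We only consider values $\rho<\min_\Sigma r$ with $w(\rho)>0$. By \eqref{rdot}, a ray which enters $\{r\leq\rho\}$ satisfies $-1\leq\dot r\leq-w(\rho)$ from then on. Let $\Sigma_\rho$ be the set of those $z$ whose ray reaches $\{r=\rho\}$ at a parameter $s_\rho(z)<c(z)$, and define
$$
\mu(\rho)=\int_{\Sigma_\rho}J(z,s_\rho(z))\,d\Sigma,\qquad
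\Pi(\rho)=\int_{\Sigma_\rho}P(z,s_\rho(z))\,d\Sigma .
$$
The following lemma plays the role of the horizon estimate in \cite[Section 3]{Br}. It does not require $F'(r_0)>0$.

\begin{lemma}\label{horizon}
We have $\displaystyle\liminf_{\rho\to r_0}\Pi(\rho)\geq\frac{\fa\,r_0^{n+1}}{n+1}$.
\end{lemma}

\begin{proof}
For $r_0<\rho'<\rho$, let $S$ be the part of $U$ where $\rho'<r<\rho$. By \eqref{change},
$$
\int_SJ\,ds\,d\Sigma=\fa\int_{\rho'}^\rho r^n\,dr .
$$
Using $r$ as a parameter along the rays, we also have
$$
\int_{\rho'}^\rho\mu(r)\,dr=\int_S|\dot r|\,J\,ds\,d\Sigma .
$$
Since $\mu$ is nondecreasing, shrinking the interval in these two identities gives
$$
w(\rho)\,\fa\rho^n\leq\mu(\rho)\leq\fa\rho^n .
$$
As $P$ and $J$ are positive and decreasing along the rays,
$$
\int_SP\,ds\,d\Sigma\leq\frac{\rho-\rho'}{w(\rho)}\,\Pi(\rho),\qquad
\int_S(-J')\,ds\,d\Sigma\leq\mu(\rho)-\mu(\rho').
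$$
The last identity in \eqref{P} and the Cauchy--Schwarz inequality now yield
$$
\Big(\fa\int_{\rho'}^\rho r^n\,dr\Big)^2\leq\frac{n+1}{n}\,\frac{\rho-\rho'}{w(\rho)}\,\Pi(\rho)\,\fa\big(\rho^n-w(\rho')\rho'^{\,n}\big).
$$
Let $\rho'\to r_0$, divide by $(\rho-r_0)^2$, and let $\rho\to r_0$. We get $\fa\,r_0^{2n}\leq(n+1)\,r_0^{n-1}\liminf\Pi$, as claimed.
\end{proof}

\subsection{The inequality and its equality case}

\begin{theorem}\label{HKthm}
Let $\Sigma$ be a fillable submanifold of an admissible spacetime, and let $\cL$ be an inner future null normal field with $h>0$. Then
\begin{equation}\label{HKineq}
\int_\Sigma\frac Eh\,d\Sigma\geq\int_\Sigma\sigma\,d\Sigma .
\end{equation}
If equality holds, then $A=h\,\mathrm{Id}$. If equality holds and $rF''\neq F'$ for almost every $r$, then $\Sigma$ lies in a null hypersurface of symmetry.
\end{theorem}

\begin{proof}
Both sides are unchanged when $\cL$ is rescaled, so we keep $E=1$. Suppose first that $\fa>0$. Integrate $-P'=J+D$ along each ray, up to $s_\rho(z)$ if $z\in\Sigma_\rho$ and up to $c(z)$ otherwise. Since $P>0$,
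$$
\frac1{n+1}\int_{\{c>0\}}\frac{d\Sigma}{h}\geq\int_{U\cap\{r>\rho\}}(J+D)\,ds\,d\Sigma+\Pi(\rho).
$$
Letting $\rho\to r_0$ and using \eqref{change}, Lemma \ref{horizon} and \eqref{volume}, we obtain
\begin{equation}\label{deficit}
\int_{\{c>0\}}\frac{d\Sigma}{h}\geq\int_\Sigma\sigma\,d\Sigma+(n+1)\int_UD\,ds\,d\Sigma .
\end{equation}
If $\fa=0$, we integrate every ray up to $c(z)$ and reach \eqref{deficit} directly. This proves \eqref{HKineq}.

Assume that equality holds. By \eqref{deficit}, for almost every $z$ we have $c(z)>0$ and $D(z,\cdot)=0$. This means that $\mathring B=0$ and $\widetilde{Ric}(\dot\gamma_z,\dot\gamma_z)=0$ on $[0,c(z))$. Taking $s=0$, we find $A=h\,\mathrm{Id}$ almost everywhere, hence everywhere.

Along these rays, \eqref{riccati} shows that $\widetilde R(\cdot,\dot\gamma_z)\dot\gamma_z$ is a multiple of the identity of $\dot\gamma_z^\perp/\dot\gamma_z$. Its trace vanishes, so it is zero. By \eqref{tidal}, $\ell^2(rF''-F')=0$ almost everywhere on $U$. If $\ell$ were nonzero on an open subset of $\Sigma$, then \eqref{change} would show that $rF''=F'$ on a subset of $\Omega$ of positive measure, and hence on a set of radii of positive measure. Under our last assumption we therefore have $\ell\equiv0$. That is, wherever $r>0$,
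$$
\cL=F^{-1}\partial_t\pm\partial_r=-\tn(t\mp r_*).
$$
In case (C), $\psi(\Sigma)$ avoids the centre. Indeed, at a point over the centre, the projection of $\cL$ would be a limit of the vectors $\pm\psi/|\psi|$, and so it would be tangent to $\Sigma$. The sign is thus constant, and $t\mp r_*$ is constant on $\Sigma$.
\end{proof}

\section{Rigidity of fillable CNNC submanifolds}

The reflection $t\mapsto-t$ is an isometry which preserves fillability. If $\cL$ is a future null normal which is not inner, the reflection maps $-\cL$ to an inner future null normal of the reflected submanifold. So in both proofs below we may assume that $\cL$ is inner.

\subsection{Admissible spacetimes}

\begin{proof}[Proof of Theorem \ref{static}]
Here $h$ is constant, and \eqref{mink} reads
$$
h\int_\Sigma\sigma\,d\Sigma=\int_\Sigma E\,d\Sigma .
$$
Both integrals are positive, by \eqref{volume} and $E>0$. Hence $h>0$ and equality holds in \eqref{HKineq}. Theorem \ref{HKthm} gives both conclusions.
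\end{proof}

\subsection{The Minkowski spacetime}

\begin{proof}[Proof of Theorem \ref{flat}]
We follow the scheme of Ros \cite{Ro}. Let $H_i$ be the $i$-th elementary symmetric function of the eigenvalues of $A$, divided by $\binom ni$. Thus $H_0=1$, $H_1=h$, and $H_k$ is constant.

We first find a point where $A$ is positive definite. Place the spatial origin outside $\psi(\Omega)$. The function $u+r$ is nondecreasing along the outward radial lines of the compact manifold $\Omega$. Among its maximum points, choose a point $z$ where $r$ is largest. Then $z\in\Sigma$, and $\partial_r$ does not point into $\Omega$ at $z$. Since $t+r$ has a maximum on $\Sigma$ at $z$, the null vector $\partial_t-\partial_r=-\tn(t+r)$ is normal there. It is inner, so it equals $\cL/E$. The Hessian of $(t+r)_{|\Sigma}$ at $z$ is $r^{-1}\mathrm{Id}-E^{-1}A$, and it is nonpositive. Hence $A>0$ at $z$.

It follows that $H_k=\lambda^k$ for a constant $\lambda>0$. As $\Sigma$ is connected, $A$ stays in the component of $\{H_k>0\}$ which contains the identity. On this component, G\aa rding's inequalities (see \cite{MR}) give
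$$
h\geq\lambda,\qquad H_{k-1}\geq\lambda^{k-1}.
$$
Differentiating the identity $\tn_X\cL=-AX$ in flat space shows that $A$ is a Codazzi tensor. Its Newton tensor $T_{k-1}$ is therefore divergence-free. It commutes with $A$, and $\tr T_{k-1}=k\binom nkH_{k-1}$, $\tr(AT_{k-1})=k\binom nkH_k$. Contracting \eqref{nablabeta} with $T_{k-1}$ and integrating, we get $\int_\Sigma EH_{k-1}=\int_\Sigma\sigma H_k$. Together with \eqref{HKineq}, this gives
$$
\lambda^{k-1}\int_\Sigma E\leq\int_\Sigma EH_{k-1}=\lambda^k\int_\Sigma\sigma\leq\lambda^k\int_\Sigma\frac Eh\leq\lambda^{k-1}\int_\Sigma E .
$$
So equality holds in \eqref{HKineq}, and $A=\lambda\,\mathrm{Id}$. The map $(\tau,\psi)+\cL/\lambda$ is then constant, and $\Sigma$ is immersed in the past light cone of a point. The projection of $\Sigma$ to the sphere of generators of this cone is a local diffeomorphism. It is a diffeomorphism because $n\geq2$.
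\end{proof}

\section{Embedded CNNC spheres in the Minkowski spacetime}

\subsection{Reduction to a linear equation}

Let $n\geq3$ and $\R^{n+1}=\R^p\times\R^q$, with $p,q\geq2$. Put $a=p-1$ and $b=q-1$, so that $n=a+b+1$. A {\em profile} is a regular curve $\Gamma=(x,y)$ which runs through the open quadrant $\{x,y>0\}$ from the positive $x$-axis to the positive $y$-axis, and for which
$$
\psi(s,\omega,\omega')=(x(s)\,\omega,\,y(s)\,\omega'),\qquad\omega\in S^a,\ \omega'\in S^b,
$$
defines a smooth immersion of $S^n$. Along $\Gamma$ we consider the equations
\begin{equation}\label{ode}
\lambda'=\kappa\,\Gamma',\qquad\kappa=n-a\frac{\lambda_1}{x}-b\frac{\lambda_2}{y},\qquad\tau'=\frac{\lambda\cdot\Gamma'}{|\lambda|}
\end{equation}
for a plane vector $\lambda=(\lambda_1,\lambda_2)$ and a function $\tau$.

\begin{lemma}\label{reduction}
Let $(\lambda,\tau)$ solve \eqref{ode} with $\det(\lambda,\Gamma')\neq0$. Suppose that $\tau$ and $\cL=(|\lambda|,\lambda_1\omega,\lambda_2\omega')$ are smooth on $S^n$. Then $(\tau,\psi)$ is a spacelike immersion in $\R^{n+1,1}$ which has CNNC with respect to $\cL$. If $\lambda_1/x\not\equiv\lambda_2/y$, it lies in no shearfree null hypersurface.
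\end{lemma}

\begin{proof}
We have $|\Gamma'|^2-\tau'^2=\det(\lambda,\Gamma')^2/|\lambda|^2>0$, and by symmetry $d\tau=0$ on the two singular orbits. So the immersion is spacelike. The equation for $\tau$ says that $\cL$ is normal, and it gives $|\lambda|'=\kappa\tau'$. Hence $\partial_s\cL=\kappa\,\partial_s(\tau,\psi)$. Along $S^a$ and $S^b$, the differential of $\cL$ is that of the immersion multiplied by $\lambda_1/x$ and $\lambda_2/y$ respectively. Thus the immersion is torsion-free and $\tr\chi=n$.

If $\lambda_1/x\not\equiv\lambda_2/y$, then $\chi$ is not proportional to the metric. Suppose that the other null second fundamental form is. Since $\uL$ is also torsion-free, $d\uL=f\,d(\tau,\psi)$ for some function $f$, and differentiating shows that $f$ is constant. If $f=0$, then $S^n$ is immersed in a null hyperplane, and projecting along the generators immerses it in $\R^n$, which is impossible. If $f\neq0$, it is a cross-section of a light cone, hence achronal, and this contradicts Theorem \ref{static}.
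\end{proof}

\subsection{An explicit example}

We now prove the first assertion of Theorem \ref{counter}. Write $\lambda=(\alpha x,\beta y)$, so that $\kappa=n-a\alpha-b\beta$. The equation for $\lambda$ becomes
\begin{equation}\label{ab}
x\alpha'=(\kappa-\alpha)\,x',\qquad y\beta'=(\kappa-\beta)\,y' .
\end{equation}
On a horizontal segment, $\beta$ and $x^p(\kappa-\alpha)$ are constant. On a vertical segment, $\alpha$ and $y^q(\kappa-\beta)$ are constant.

For small $\delta>0$, define $x_0,y_0,x_1,y_1>0$ by
$$
x_0^p=\frac{2p-ab\delta}{n\delta},\qquad y_0^q=\frac{2n}{2a-aq\delta},\qquad x_1^p=\frac{2n}{2b-bp\delta},\qquad y_1^q=\frac{2q-ab\delta}{n\delta}.
$$
Then $1<x_1<x_0$ and $1<y_0<y_1$. Consider the polygon which starts at $(x_0,0)$, passes through the five corners in the table below, and ends at $(0,y_1)$. By the conservation laws just stated, \eqref{ab} has a solution along it which is constant on the first and last sides and takes the following values.
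$$
\begin{array}{c|c|c|c|c}
\text{corner}&\alpha&\beta&\kappa-\alpha&\kappa-\beta\\ \hline
(x_0,y_0)&1-q\delta&1+a\delta&n\delta&0\\
(1,y_0)&-1&1+a\delta&2p-ab\delta&2a-aq\delta\\
(1,1)&-1&-1&2n&2n\\
(x_1,1)&1+b\delta&-1&2b-bp\delta&2q-ab\delta\\
(x_1,y_1)&1+b\delta&1-p\delta&0&n\delta
\end{array}
$$
The six sides point up, left, down, right, up and left. On them we have respectively $\alpha>0$, $\beta>0$, $\alpha<0$, $\beta<0$, $\alpha>0$ and $\beta>0$. So $\det(\lambda,\Gamma')=\alpha xy'-\beta yx'$ is positive on each closed side. The polygon has exactly one double point, a transverse crossing at $(x_1,y_0)$. The corresponding loop is the boundary of the rectangle $[1,x_1]\times[1,y_0]$.

We next separate the two branches in time. The system \eqref{ab} is invariant under $y\mapsto\varepsilon y$. After this rescaling, the increment of $\tau$ along the loop is
$$
\int\frac{\alpha xx'+\varepsilon^2\beta yy'}{\sqrt{\alpha^2x^2+\varepsilon^2\beta^2y^2}}\,ds ,
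$$
and it tends to $\int\sgn(\alpha)\,dx$ as $\varepsilon\to0$, by dominated convergence. On both horizontal sides of the loop, $\alpha$ increases with $x$ from the value $-1$ at $x=1$, and it vanishes when $x^p=1+p/(n-b\beta)$. Call this abscissa $x_+$ for the top side, where $\beta=1+a\delta$, and $x_-$ for the bottom side, where $\beta=-1$. Then $x_-<x_+$ and $x_-<x_1$, so that
$$
\int\sgn(\alpha)\,dx=2\big(\min(x_+,x_1)-x_-\big)>0 .
$$
We fix $\varepsilon$ so small that the increment of $\tau$ is positive.

It remains to smooth the corners. Replace each of them by a smooth arc of length at most $\eta$, whose tangent is a convex combination of the two adjacent directions. Let the height of the last side vary near $\varepsilon y_1$, and solve \eqref{ab} with the same constant values as before on the first side. As $\eta\to0$, the solutions converge uniformly to those on the polygons. On the polygons, the value of $\kappa-\alpha$ at the last corner is a strictly decreasing function of the height, and it vanishes at $\varepsilon y_1$. By the intermediate value theorem, for small $\eta$ there is a height, tending to $\varepsilon y_1$, for which $\kappa-\alpha=0$ at the end of the last arc. Then $(\alpha,\beta)$ is constant on the last side as well. For small $\eta$ we still have $\det(\lambda,\Gamma')>0$, a single double point, and a positive increment of $\tau$ along the loop.

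Near each end, $(\lambda_1\omega,\lambda_2\omega')=(\alpha\,x\omega,\beta\,y\omega')$ is a nonvanishing linear function of $\psi$, and $\tau-|\lambda|/\kappa$ is constant. So $\cL$ and $\tau$ are smooth on $S^n$. The curve $(\tau,\Gamma)$ is injective, and $\alpha\neq\beta$ on the first side. Lemma \ref{reduction} therefore gives an embedded CNNC sphere which lies in no shearfree null hypersurface.

\subsection{Untrapped examples}

Hsiang \cite{Hs} (see also \cite{HTY}) proved that, for every $n\geq3$, there are non-round CMC immersions of $S^n$ in $\R^{n+1}$ which are invariant under $O(p)\times O(q)$, for some $p,q\geq2$ with $p+q=n+1$. Such an immersion is untrapped in $\R^{n+1,1}$ and is not umbilical. Both properties are open, so the following result completes the proof of Theorem \ref{counter}.

\begin{proposition}
Every non-round $O(p)\times O(q)$-invariant CMC immersion $S^n\to\R^{n+1}\subset\R^{n+1,1}$ is a smooth limit of embeddings which have CNNC and lie in no shearfree null hypersurface.
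\end{proposition}

\begin{proof}
Let $\Gamma_0$ be the unit speed profile of the immersion, and let $e=\Gamma_0'$. After a scaling, one of its unit normals $\nu$ solves \eqref{ode}, with $\tau=0$.

The curve $\Gamma_0$ is analytic in the open quadrant, and only its endpoints lie on the axes. If it had infinitely many pairs of parameters with the same image, analytic continuation would give an identity $\Gamma_0(s+\cdot)=\Gamma_0(s'\pm\cdot)$ with $s<s'$. The plus sign would put an interior point on an axis, and the minus sign would make $\Gamma_0'$ vanish. So only finitely many parameters $s_1,\dots,s_K$ occur in double points. Fix a compact interval $I$ of interior parameters which contains them in its interior.

Put $\varpi=(a/x,b/y)$. Along any profile, $\lambda$ solves \eqref{ode} if and only if $\Lambda=\lambda-\Gamma$ solves the homogeneous equation
\begin{equation}\label{hom}
\Lambda'=-(\varpi\cdot\Lambda)\,\Gamma' .
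\end{equation}
Since the immersion is not round, the solution $\Lambda_0=\nu-\Gamma_0$ has no interior zero. For a small smooth function $\phi$ supported in $I$, let $\Lambda_\phi$ be the solution of \eqref{hom} along $\Gamma_0+\phi\nu$ which equals $\Lambda_0$ before $I$. Let $\tau_\phi$ be the associated function, vanishing before $I$. Define $G(\phi)$ to be the value of $x^ay^b\det(\Lambda_0,\Lambda_\phi)$ at the right end of $I$.

If $G(\phi)=0$, then $\Lambda_\phi=C\Lambda_0$ after $I$, for a constant $C$ close to $1$. In that region $\lambda=C\nu+(1-C)\Gamma_0$ and $d\tau_\phi=(1-C)\,\psi\cdot d\psi/|\lambda|$. Hence $\cL$ and $\tau_\phi$ are smooth on $S^n$, and Lemma \ref{reduction} applies.

We now linearize at $\phi=0$. Put
$$
f=\varpi\cdot\Lambda_0,\qquad V=f\varpi+\big(a\Lambda_{0,1}/x^2,\ b\Lambda_{0,2}/y^2\big),
$$
so that $f'=-V\cdot e$. Write the derivative of $\Lambda_\phi$ in the direction $\phi$ as $\Theta-f\phi\nu$, and denote that of $\tau_\phi$ by $\dot\tau$. Differentiating \eqref{hom} and the equation for $\tau$, we find
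$$
\Theta'=-(\varpi\cdot\Theta)\,e+\phi\big((V\cdot\nu)e-(V\cdot e)\nu\big),\qquad
\dot\tau'=\phi'+\Theta\cdot e ,
$$
with $\Theta=\dot\tau=0$ before $I$. The first equation gives
$$
dG(\phi)=\det(\nu,e)\int_I\phi\;x^ay^b\,(\Lambda_0\cdot V)\,ds .
$$
The weight in this integral is positive, because
$$
\Lambda_0\cdot V=f^2+a\Lambda_{0,1}^2/x^2+b\Lambda_{0,2}^2/y^2>0 .
$$
The two equations together give $\sup_I|\dot\tau-\phi|\leq C_0\|\phi\|_{L^1}$, with $C_0$ independent of $\phi$.

Fix a nonzero bump function $\phi_0\geq0$ supported in $I$, away from the $s_i$. Then $dG(\phi_0)\neq0$. Let $\phi_i$ be a bump of height $1$ at $s_i$, and put $\phi=\sum_ii\,\phi_i-\eta\,\phi_0$, with $\eta$ chosen so that $dG(\phi)=0$. When the bumps $\phi_i$ are narrow, $\|\phi\|_{L^1}$ is small, and the numbers $\dot\tau(s_i)$ are pairwise distinct.

The implicit function theorem provides solutions of $G=0$ of the form $\varepsilon\phi+o(\varepsilon)\phi_0$. For them, $\tau=\varepsilon\dot\tau+o(\varepsilon)$ uniformly on $I$. As $\varepsilon\to0$, the parameter pairs of the double points of the perturbed profiles can only accumulate at pairs $(s_i,s_j)$ with $i\neq j$. For small $\varepsilon\neq0$, the function $\tau$ separates such pairs. The resulting immersions are therefore embeddings, and they converge smoothly to the given one. Finally, $\nu_1/x\not\equiv\nu_2/y$, since otherwise $\nu$ would be radial and $\Gamma_0$ a circle about the origin. So the last assertion of Lemma \ref{reduction} applies for small $\varepsilon$.
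\end{proof}

\end{document}
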